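\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\tI}[3]{\left\lceil\begin{matrix}#1\\#2\end{matrix}#3\right\rfloor}
\newcommand{\tII}[3]{\left\lfloor\begin{matrix}#1\\#2\end{matrix}#3\right\rceil}
\newcommand{\lprod}{\mathop{\overleftarrow{\prod}}}
\newcommand{\rprod}{\mathop{\overrightarrow{\prod}}}

\title[Noncommutative very-well-poised series]
{Noncommutative very-well-poised summations:\\ ordinary, basic and elliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Jackson ${}_8\phi_7$ summation with noncommuting parameters, which
solves a problem posed by Schlosser in 2004, and extend it to elliptic series.
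We also obtain a noncommutative Dougall ${}_7F_6$ summation which contains
Schlosser's and does not need his rotation relations. Further results are
noncommutative versions of Bailey's ${}_6\psi_6$ summation and of the elliptic
Bailey transformation, and a proof of Schlosser's conjectured $Q$-Gau{\ss}
summations.
\end{abstract}

\maketitle

\section{Introduction}

Starting from Tirao's matrix valued hypergeometric function \cite{T},
Schlosser \cite{S1} introduced two types of hypergeometric and basic
hypergeometric series with parameters in an arbitrary unit ring, and extended
several classical summations to them. The highest of these is a version of
Dougall's ${}_7F_6$ summation \cite[Th.~6.2]{S1}. Its parameters $A,B,C,D$ are
subject to the condition that
\begin{equation}\label{central}
A\text{ and }B+C+D\text{ commute with }B,\ C\text{ and }D,
\end{equation}
and to the ``rotation relations''
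\begin{equation}\label{rot}
BCD=CDB=DBC.
\end{equation}
He left open whether there is a basic analogue, that is, a noncommutative
Jackson summation. He also conjectured two $Q$-Gau{\ss} summations
\cite[Conj.~7.1]{S1}.

Later work includes noncommutative ${}_1\psi_1$ summations \cite{S2} and the
differential and $q$-difference equations satisfied by noncommutative or matrix
valued series \cite{AKR,CS,RS}. We know of no subsequent progress on the Jackson
problem or on the conjecture. (The elliptic-commuting variables of \cite{S4}
belong to a different subject: they lead to the commutative Frenkel--Turaev
summation.)

In this paper we settle both questions. Our Jackson summation,
Theorem~\ref{thJ}, assumes only that $A$, the base $Q$ and the product $BCD$
commute with all parameters. Thus $B$ and $C$ may be arbitrary invertible
matrices, as long as the denominators are invertible. In the ordinary case,
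Theorem~\ref{thD} needs \eqref{central} alone. The difference is substantial:
we shall see that under \eqref{central} and \eqref{rot} every term of the
${}_7F_6$ series commutes with every parameter, whereas without \eqref{rot} even
consecutive term ratios need not commute. Our main result, Theorem~\ref{thFT},
goes one level higher and extends the elliptic summation of Frenkel and
Turaev \cite{FT}. The sum or product of $B,C,D$ is central throughout, and we do
not treat the case where it is not.

The method is to replace the three parameters by a single cubic polynomial, or
theta function of order three, with noncommuting coefficients. The factors
occurring on the two sides of the summation are then values of this one
function. They come in triples $U,V,W$ which satisfy a linear relation and the
exchange relation $UV^{-1}W=WV^{-1}U$, and these two facts suffice for the proof.

Several ingredients are borrowed. The exchange relation is a form of the
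identity $AC^{-1}(C-A)=(C-A)C^{-1}A$ used in \cite[Sec.~3]{S1}, and our type~II
products are modelled on those in \cite[Secs.~4 and 5]{S1}. Term ratios built
from unfactored matrix polynomials occur in \cite{AKR,T}. In the commutative
case, summation by parts and weighted lattice paths are known routes to the
Frenkel--Turaev sum; see \cite{CJ} and \cite{S3}. We pass to bilateral series by
the argument of Ismail \cite{I} and Askey and Ismail \cite{AI}, and to
transformations by Bailey's double sum argument \cite[Sec.~2.9]{GR}.

Section~\ref{secprel} fixes the notation and Section~\ref{secel} contains the
lemmas. The terminating summations are in Sections~\ref{secD} and \ref{secJ}.
Section~\ref{secnt} gives ${}_6\phi_5$, ${}_6\psi_6$ and $Q$-Gau{\ss} summations
in a Banach algebra. In Section~\ref{secB} we prove a Bailey transformation in
which both triples of parameters are noncommutative.

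\section{Preliminaries}\label{secprel}

\subsection{Commutative shifted factorials}

Let $R$ be a ring with identity $I$. Lower case letters denote central elements,
and among these we write $1$ for $I$. If certain elements commute with each
other and with all parameters, we may take them to be central: we replace $R$ by
their centralizer, which is closed under taking inverses. An expression such as
$y/sx$ means $y/(sx)$.

We treat two settings at once. In the {\em basic case}, a {\em scalar} is an
invertible central element of $R$, and $\theta(x)=1-x$. In the {\em elliptic
case}, $R$ is a complex algebra, a scalar is a nonzero complex number, and
\[
\theta(x)=\theta(x;p)=\prod_{j\ge0}(1-xp^j)(1-p^{j+1}/x),\qquad 0<|p|<1.
\]
In both cases $\theta(1)=0$ and $\theta(1/x)=-\theta(x)/x$. For a fixed scalar
$q$ we put
\[
(x)_k=\theta(x)\theta(xq)\cdots\theta(xq^{k-1}).
\]
The ordinary shifted factorial is $\langle x\rangle_k=x(x+1)\cdots(x+k-1)$.
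Several arguments stand for a product, as in $\theta(x,y)=\theta(x)\theta(y)$
and $(x,y)_k=(x)_k(y)_k$. The very-well-poised factor
$\theta(aq^{2k})(a)_k/\theta(a)$ means $1$ for $k=0$ and
$\theta(aq^{2k})(aq)_{k-1}$ for $k\ge1$. We read $(a+2k)\langle a\rangle_k/a$ in
the same way.

\subsection{Noncommutative series}

We write
\[
\lprod_{0\le j<k}M_j=M_{k-1}\cdots M_1M_0,\qquad
\rprod_{0\le j<k}M_j=M_0M_1\cdots M_{k-1}.
\]
For $k=-m<0$ these symbols mean $M_{-m}^{-1}\cdots M_{-1}^{-1}$ and
$M_{-1}^{-1}\cdots M_{-m}^{-1}$, respectively. As in \cite{S1}, the shifted
factorials of types I and II are
\[
\tI{A_1,\dots,A_r}{C_1,\dots,C_r}{;Z}_k=\lprod_{0\le j<k}M_j,\qquad
\tII{A_1,\dots,A_r}{C_1,\dots,C_r}{;Z}_k=\rprod_{0\le j<k}M_j,
\]
where
\[
M_j=(C_1+jI)^{-1}(A_1+jI)\cdots(C_r+jI)^{-1}(A_r+jI)\,Z.
\]
An argument $Z=I$ may be omitted. The $Q$-shifted factorials carry ``$;Q,Z$'' in
place of ``$;Z$'' and are defined with
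\[
M_j=(I-C_1Q^j)^{-1}(I-A_1Q^j)\cdots(I-C_rQ^j)^{-1}(I-A_rQ^j)\,Z.
\]
The series ${}_{r+1}F_r$ and ${}_{r+1}\phi_r$ of either type are the sums of
these factorials over $k\ge0$, after a last lower parameter $I$, respectively
$Q$, has been appended. A series with an upper parameter $-nI$, respectively
$Q^{-n}$, stops at $k=n$. Throughout, $n$ is a nonnegative integer and all
denominators in a statement are assumed to be invertible.

\subsection{Cubics}

Let $s$ be a scalar. A {\em cubic of norm $s$} is, in the basic case, a
polynomial
\begin{equation}\label{cub}
P(x)=(1-sx^3)X_0+xX_1+x^2X_2,
\end{equation}
and in the elliptic case a function
\begin{equation}\label{cubell}
P(x)=\theta(sx^3;p^3)X_0+x\,\theta(spx^3;p^3)X_1+x^2\theta(sp^2x^3;p^3)X_2.
\end{equation}
Here $X_0,X_1,X_2$ are {\em arbitrary} elements of $R$.

Since $\theta(px;p)=-\theta(x;p)/x$, the three coefficient functions in
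\eqref{cubell} satisfy
\begin{equation}\label{quasi}
f(px)=-f(x)/sx^3.
\end{equation}
They form a basis for the solutions of \eqref{quasi} holomorphic on
$\mathbb C^\times$. Indeed, a solution is determined by three consecutive Laurent
coefficients, and the three functions involve different exponents modulo $3$.
Hence in both settings $\theta(bx,cx,dx)$ is a cubic of norm $bcd$.

The {\em dual} of a cubic of norm $s$ is
\[
P^*(y)=-s^{-1}y^3P(1/y).
\]
The dual of $\theta(bx,cx,dx)$ is $\theta(y/b,y/c,y/d)$. For a scalar $c$,
\begin{equation}\label{scale}
x\mapsto P(cx)\text{ is a cubic of norm $sc^3$, with dual }y\mapsto P^*(y/c).
\end{equation}
To a cubic $P$ of norm $s$ and a scalar $a$ we attach the sequences
\begin{equation}\label{UVW}
U_k=P(q^k),\qquad V_k=P^*(aq^{k+1}),\qquad W_k=P(aq^{k+1}/s),
\end{equation}
and the products of types I and II
\[
\lceil P;a\rfloor_k=\lprod_{0\le j<k}V_j^{-1}U_j,\qquad
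\lfloor P;a\rceil_k=\rprod_{0\le j<k}V_j^{-1}U_j.
\]
For $P(x)=\theta(bx,cx,dx)$ both products equal $(b,c,d)_k/(aq/b,aq/c,aq/d)_k$,
and $W_0\cdots W_{k-1}=(aq/cd,aq/bd,aq/bc)_k$.

\section{Elementary identities for noncommutative cubics}\label{secel}

If $V$ is invertible, $L\in R$ and $\alpha,\beta,\gamma,\delta$ are central, then
\begin{equation}\label{span}
(\alpha V+\beta L)V^{-1}(\gamma V+\delta L)
=\alpha\gamma V+(\alpha\delta+\beta\gamma)L+\beta\delta LV^{-1}L.
\end{equation}
Consequently $UV^{-1}W=WV^{-1}U$ whenever $U$ and $W$ are linear combinations,
with central coefficients, of $V$ and one further element $L$.

\begin{Lemma}\label{lem3}
Let $P$ be a cubic of norm $s$, let $x,y$ be scalars, and put $U=P(x)$,
$V=P^*(y)$, $W=P(y/sx)$. Then
\begin{equation}\label{three}
\theta(xy)\,W=\theta(y/sx^2)\,V+\frac y{sx^2}\,\theta(y^2/sx)\,U.
\end{equation}
If $V$ is invertible, then $UV^{-1}W=WV^{-1}U$.
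\end{Lemma}

\begin{proof}
Put $u=x$, $v=1/y$, $w=y/sx$, so that $suvw=1$ and $P(v)=-sy^{-3}V$. Equation
\eqref{three} is obtained on multiplying
\begin{equation}\label{cyc}
\frac vu\,\theta(w/v)P(u)+\frac wv\,\theta(u/w)P(v)+\frac uw\,\theta(v/u)P(w)=0
\end{equation}
by $y^2/sx$, so we prove \eqref{cyc}.

In the basic case let $e_1=u+v+w$ and $e_2=uv+uw+vw$. For $z\in\{u,v,w\}$, the
equation $s(z-u)(z-v)(z-w)=0$ says that $1-sz^3=sz(e_2-e_1z)$. At these three
points, therefore,
\[
P(z)=z(L_0+zL_1),\qquad L_0=X_1+se_2X_0,\quad L_1=X_2-se_1X_0.
\]
The left-hand side of \eqref{cyc} is thus the cyclic sum of $(v-w)(L_0+uL_1)$,
which is zero. Moreover, $U$ and $W$ are combinations of $V$ and $L_1$, so
\eqref{span} applies.

In the elliptic case it suffices to prove \eqref{cyc} for a complex valued
holomorphic solution $f$ of \eqref{quasi} in place of $P$. By continuity we may
take $u,v,w$ distinct modulo $p^{\mathbb Z}$. The function
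$h(z)=f(z)/\theta(z/u,z/v,z/w)$ satisfies $h(pz)=h(z)$. The residues of
$h(z)\,dz/z$ on the torus $\mathbb C^\times/p^{\mathbb Z}$ sum to zero, which gives
\[
\frac{f(u)}{\theta(u/v,u/w)}+\frac{f(v)}{\theta(v/w,v/u)}
+\frac{f(w)}{\theta(w/u,w/v)}=0.
\]
Multiplication by $-\theta(v/u,w/v,u/w)$ yields \eqref{cyc}. If
$\theta(xy)\ne0$, then by \eqref{three} we can apply \eqref{span} with $L=U$.
Otherwise $u\in p^{\mathbb Z}v$, so $U$ is a scalar multiple of $V$ by
\eqref{quasi}, and we take $L=W$.
\end{proof}

\begin{Lemma}\label{lem3a}
Let $P(x)=(x^3+sx^2)I+xX_1+X_0$, where $s$ is central and $X_0,X_1\in R$. For
central $x,y$ put $U=P(x)$, $V=-P(-y)$, $W=P(y-s-x)$. Then
\begin{equation}\label{threea}
(x+y)W=(y-s-2x)V+(2y-s-x)U.
\end{equation}
If $V$ is invertible, then $UV^{-1}W=WV^{-1}U$.
\end{Lemma}

\begin{proof}
The points $u=x$, $v=-y$, $w=y-s-x$ have sum $-s$. Hence
$P(z)-(z-u)(z-v)(z-w)I$ has the form $L_0+zL_1$. It follows that the cyclic sum
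of $(v-w)P(u)$ vanishes, which is \eqref{threea}, and that \eqref{span} applies
with $L=L_1$.
\end{proof}

The next lemma carries linear relations from the factors over to their ordered
products. Given sequences $U_k,V_k,W_k$ in $R$, define for $k,l\ge0$
\begin{align*}
F(k,l)&=\Big(\lprod_{0\le j<l}V_{k+j}^{-1}W_j\Big)
\Big(\lprod_{0\le j<k}V_j^{-1}U_j\Big),\\
H(k,l)&=\Big(\rprod_{0\le j<k}V_j^{-1}U_j\Big)
\Big(\rprod_{0\le j<l}V_{k+j}^{-1}W_{j+1}\Big),\\
G(k,l)&=H(k,l)\,W_l^{-1}W_0.
\end{align*}
Here, and in the type II summations below, $W_l^{-1}$ merely cancels a
neighbouring factor and need not exist. That is, $G(k,0)=H(k,0)$, and
$G(k,l)=H(k,l-1)V_{k+l-1}^{-1}W_0$ for $l\ge1$.

\begin{Lemma}\label{lempath}
Suppose that $V_0,\dots,V_{n-1}$ are invertible and that
\begin{equation}\label{exch}
U_kV_{k+l}^{-1}W_l=W_lV_{k+l}^{-1}U_k
\end{equation}
for all $k,l\ge0$ with $k+l<n$. Then, for such $k$ and $l$,
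\begin{align}
F(k+1,l)&=V_{k+l}^{-1}U_kF(k,l),&F(k,l+1)&=V_{k+l}^{-1}W_lF(k,l),\label{Fstep}\\
H(k+1,l)&=H(k,l)V_{k+l}^{-1}U_k,&H(k,l+1)&=H(k,l)V_{k+l}^{-1}W_{l+1}.\label{Hstep}
\end{align}
If moreover $\alpha W_l=\beta V_{k+l}+\gamma U_k$ with central
$\alpha,\beta,\gamma$, then both $f=F$ and $f=G$ satisfy
\begin{equation}\label{transfer}
\alpha f(k,l+1)=\beta f(k,l)+\gamma f(k+1,l).
\end{equation}
\end{Lemma}

\begin{proof}
The equations on the right of \eqref{Fstep} and \eqref{Hstep} hold by definition,
and so do those on the left when $l=0$. Assume the latter for some $l$, and let
$k+l+1<n$. By \eqref{exch} for $(k,l)$ and for $(k,l+1)$, respectively,
\begin{align*}
F(k+1,l+1)&=V_{k+l+1}^{-1}W_lV_{k+l}^{-1}U_kF(k,l)
=V_{k+l+1}^{-1}U_kF(k,l+1),\\
H(k+1,l+1)&=H(k,l)V_{k+l}^{-1}U_kV_{k+l+1}^{-1}W_{l+1}
=H(k,l+1)V_{k+l+1}^{-1}U_k.
\end{align*}
This completes the induction. For \eqref{transfer} it is enough to find
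$L,M\in R$ with
\[
f(k,l+1)=LW_lM,\qquad f(k,l)=LV_{k+l}M,\qquad f(k+1,l)=LU_kM.
\]
For $f=F$ take $L=V_{k+l}^{-1}$ and $M=F(k,l)$. For $f=G$ and $l=0$ take
$L=H(k,0)V_k^{-1}$ and $M=I$. For $f=G$ and $l\ge1$ take
$L=H(k,l-1)V_{k+l-1}^{-1}$ and $M=V_{k+l}^{-1}W_0$.
\end{proof}

It remains to solve the recurrences that arise in this way. Put
\begin{align*}
c_{n,k}(a,s)&=\frac{\theta(aq^{2k})}{\theta(a)}\,
\frac{(a,\,a^2q^{n+1}/s,\,q^{-n})_k}{(q,\,sq^{-n}/a,\,aq^{n+1})_k}\,q^k,\\
d_{n,k}(a,s)&=\frac{a+2k}a\,
\frac{\langle a,\,2a-s+n+1,\,-n\rangle_k}{\langle1,\,s-a-n,\,a+n+1\rangle_k}.
\end{align*}

\begin{Lemma}\label{lemsum}
Let $f(k,l)\in R$ be given for $k,l\ge0$, $k+l\le n$. If for $k+l<n$
\begin{equation}\label{rec}
\theta(aq^{2k+l+1})f(k,l+1)=\theta(aq^{l+1-k}/s)f(k,l)
+\frac{aq^{l+1-k}}s\,\theta(a^2q^{k+2l+2}/s)f(k+1,l),
\end{equation}
then
\begin{equation}\label{sol}
\sum_{k=0}^nc_{n,k}(a,s)f(k,0)=\frac{(aq)_n}{(aq/s)_n}\,f(0,n).
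\end{equation}
If instead for $k+l<n$
\begin{equation}\label{reca}
(a+2k+l+1)f(k,l+1)=(a-s+l+1-k)f(k,l)+(2a-s+k+2l+2)f(k+1,l),
\end{equation}
then
\begin{equation}\label{sola}
\sum_{k=0}^nd_{n,k}(a,s)f(k,0)
=\frac{\langle a+1\rangle_n}{\langle a-s+1\rangle_n}\,f(0,n).
\end{equation}
\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. The array $f(k,l+1)$
satisfies \eqref{rec} with $(aq,n-1)$ in place of $(a,n)$, and this replacement
introduces no new denominators. So \eqref{sol} follows once we show that
\begin{equation}\label{step}
\theta(aq)\sum_{k=0}^{n-1}c_{n-1,k}(aq,s)f(k,1)
=\theta(aq/s)\sum_{k=0}^nc_{n,k}(a,s)f(k,0).
\end{equation}
Put $e=a^2q^{n+1}/s$, $r=q^{-n}$, $g_{-1}=0$ and
\[
g_k=\frac{(aq,eq,rq)_k}{(q,aq/e,aq/r)_k}\,q^k\qquad(0\le k\le n).
\]
Then $g_n=0$ and $\theta(aq)c_{n-1,k}(aq,s)=\theta(aq^{2k+1})g_k$. By the case
$l=0$ of \eqref{rec}, equation \eqref{step} follows from
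\begin{equation}\label{coef}
\theta(aq^{1-k}/s)\,g_k+\frac{aq^{2-k}}s\,\theta(a^2q^{k+1}/s)\,g_{k-1}
=\theta(aq/s)\,c_{n,k}(a,s)\qquad(0\le k\le n).
\end{equation}
This is trivial for $k=0$. For $k\ge1$ put $z=q^k$ and note that $aq/s=er/a$.
Then \eqref{coef} is $q^k(aq,eq,rq)_{k-1}/(q,aq/e,aq/r)_k$ times the identity
\[
\theta(er/az,\,az,\,ez,\,rz)+\frac{er}{az}\,\theta(erz,\,z,\,az/e,\,az/r)
=\theta(er/a,\,az^2,\,e,\,r).
\]
The latter is Weierstra{\ss}' addition formula. It is \eqref{three} for the
cubic $\theta(zx,azx/e,azx/r)$ at $x=1$, $y=az^2$.

For \eqref{sola}, the array $f(k,l+1)$ satisfies \eqref{reca} with $(a+1,n-1)$ in
place of $(a,n)$. Now put $e=2a-s+n+1$, $g_{-1}=0$ and
\[
g_k=\frac{\langle a+1,\,e+1,\,1-n\rangle_k}{\langle1,\,a-e+1,\,a+n+1\rangle_k},
\]
so that $g_n=0$ and $(a+1)d_{n-1,k}(a+1,s)=(a+2k+1)g_k$. The induction step
reduces as before to
\[
(a-s+1-k)g_k+(2a-s+k+1)g_{k-1}=(a-s+1)d_{n,k}(a,s).
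\]
This is trivial for $k=0$, and for $k\ge1$ it is a multiple of
\begin{multline*}
(e-n-a-k)(a+k)(e+k)(k-n)+(e-n+k)\,k\,(a-e+k)(a+n+k)\\
=-(e-n-a)(a+2k)\,en.
\end{multline*}
The last identity is \eqref{threea} for $(x+k)(x+a-e+k)(x+a+n+k)$ at $x=0$,
$y=a+2k$.
\end{proof}

\section{Dougall summations}\label{secD}

For commuting parameters with $s=b+c+d$, Dougall's ${}_7F_6$ summation reads
\[
\sum_{k=0}^nd_{n,k}(a,s)\,
\frac{\langle b,c,d\rangle_k}{\langle a-b+1,a-c+1,a-d+1\rangle_k}
=\frac{\langle a+1,\,a-c-d+1,\,a-b-d+1,\,a-b-c+1\rangle_n}
{\langle a-b+1,\,a-c+1,\,a-d+1,\,a-s+1\rangle_n}.
\]
In its noncommutative form we list the parameters so that the three noncentral
denominators precede the three noncentral numerators. The parameter $I$, which
appears in both rows on the right, cancels and serves only to produce this order.

\begin{Theorem}\label{thD}
Let $A,B,C,D$ be elements of a unit ring such that $A$ and $S=B+C+D$ commute with
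$B$, $C$ and $D$. For type I we have
\begin{multline}\label{DI}
{}_7F_6\!\tI{\frac12A+I,\,A,\,B,\,C,\,D,\,2A-S+(n+1)I,\,-nI}
{A-D+I,\,A-C+I,\,A-B+I,\,\frac12A,\,A+(n+1)I,\,S-A-nI}{\,;I}\\
=\tI{A+I,\,I,\,A-C-D+I,\,A-B-D+I,\,A-B-C+I}
{A-D+I,\,A-C+I,\,A-B+I,\,I,\,A-S+I}{}_n.
\end{multline}
For type II we have
\begin{multline}\label{DII}
{}_7F_6\!\tII{\frac12A+I,\,A,\,B,\,C,\,D,\,2A-S+(n+1)I,\,-nI}
{A-D+I,\,A-C+I,\,A-B+I,\,\frac12A,\,A+(n+1)I,\,S-A-nI}{\,;I}\\
=\tII{A+I,\,I,\,A-C-D+2I,\,A-B-D+2I,\,A-B-C+2I}
{A-D+I,\,A-C+I,\,A-B+I,\,I,\,A-S+I}{}_nW_n^{-1}W_0,
\end{multline}
where $W_l=(A-C-D+(l+1)I)(A-B-D+(l+1)I)(A-B-C+(l+1)I)$.
\end{Theorem}

\begin{proof}
We may take $a=A$ and $s=S$ to be central. The polynomial
$P(x)=(B+x)(C+x)(D+x)$ is then of the form in Lemma~\ref{lem3a}, and
$W_l=P(a-s+l+1)$. Put $U_k=P(k)$ and
\[
V_k=-P(-y_k)=(y_k-B)(y_k-C)(y_k-D),\qquad y_k=a+k+1.
\]
Lemma~\ref{lem3a} with $x=k$, $y=y_{k+l}$, followed by Lemma~\ref{lempath}, shows
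that $F$ and $G$ satisfy \eqref{reca}. When the central factors are collected,
\eqref{DI} is \eqref{sola} for $f=F$, and \eqref{DII} is \eqref{sola} for $f=G$.
\end{proof}

\begin{Remark}\label{remS}
Theorem~\ref{thD} contains \cite[Th.~6.2]{S1}. The noncentral factors on the two
sides of that identity are
\begin{equation}\label{old}
(y_j-C)^{-1}(B+x)(y_j-B)^{-1}(C+x)(y_j-D)^{-1}(D+x)
=(y_j-D)V_j^{-1}P(x)(y_j-D)^{-1},
\end{equation}
with $x=j$ on the left and $x=a-s+j+1$ on the right. Condition \eqref{central}
gives $[B,C]=[C,D]=[D,B]$, so $BC+BD+CD$ is invariant under cyclic permutations
of $B,C,D$. If \eqref{rot} also holds, the same is true of $P(x)$. Then
\[
(B+x)P(x)=(B+x)(C+x)(D+x)(B+x)=P(x)(B+x),
\]
and likewise for $C$ and $D$. Thus all $U_j,V_j,W_j$ commute with all parameters,
\eqref{old} equals $V_j^{-1}P(x)$, and both \eqref{DI} and \eqref{DII} become
Schlosser's identity.
\end{Remark}

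\begin{Remark}
Let $E_{ij}$ be the $2\times2$ matrix units, and take $A=I$, $B=E_{12}$,
$C=E_{21}$, $D=-B-C$ and $n=2$. Here $BCD\ne CDB$, and
\[
P(x)=\begin{pmatrix}x^3&-1\\0&x^3-x\end{pmatrix},\qquad
V_0^{-1}U_0=-\tfrac18E_{12},\qquad V_1^{-1}U_1=\tfrac1{27}(E_{11}-E_{12}).
\]
The two ratios do not commute. With $d_{2,1}=d_{2,2}=\frac52$ one finds that both
sides of \eqref{DI} equal $I-\frac{35}{108}E_{12}$, while both sides of
\eqref{DII} equal $I-\frac5{16}E_{12}$.

This example also shows that the order of factors in \cite{S1} had to be changed.
With the factors \eqref{old}, the type I sum fixes the vector $(2,1)^t$, and so
does the factor $j=0$ of the product. But the factor $j=1$ fixes only the
multiples of $(3,1)^t$, so the two sides differ.
\end{Remark}

\section{Jackson and Frenkel--Turaev summations}\label{secJ}

For scalars with $s=bcd$ one has
\begin{equation}\label{FT}
\sum_{k=0}^nc_{n,k}(a,s)\,\frac{(b,c,d)_k}{(aq/b,aq/c,aq/d)_k}
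=\frac{(aq,\,aq/cd,\,aq/bd,\,aq/bc)_n}{(aq/b,\,aq/c,\,aq/d,\,aq/s)_n}.
\end{equation}
In the basic case this is Jackson's ${}_8\phi_7$ summation
\cite[Appendix~(II.22)]{GR}, and in the elliptic case it is the ${}_{10}V_9$
summation of Frenkel and Turaev \cite{FT}. It is the instance
$P(x)=\theta(bx,cx,dx)$ of our main result.

\begin{Theorem}\label{thFT}
In the basic or the elliptic case, let $a,q,s$ be scalars and let $P$ be a cubic
of norm $s$ with arbitrary coefficients $X_0,X_1,X_2\in R$. Assume that
$(q,sq^{-n}/a,aq^{n+1})_n$ and $P^*(aq),\dots,P^*(aq^n)$ are invertible. For type I
we have
\begin{equation}\label{FTI}
\sum_{k=0}^nc_{n,k}(a,s)\,\lceil P;a\rfloor_k
=\frac{(aq)_n}{(aq/s)_n}\lprod_{0\le j<n}P^*(aq^{j+1})^{-1}P(aq^{j+1}/s).
\end{equation}
For type II we have, with $W_l=P(aq^{l+1}/s)$,
\begin{equation}\label{FTII}
\sum_{k=0}^nc_{n,k}(a,s)\,\lfloor P;a\rceil_k
=\frac{(aq)_n}{(aq/s)_n}
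\Big(\rprod_{0\le j<n}P^*(aq^{j+1})^{-1}P(aq^{j+2}/s)\Big)W_n^{-1}W_0.
\end{equation}
\end{Theorem}

\begin{proof}
The element $(aq/s)_n$ is invertible, being a scalar multiple of $(sq^{-n}/a)_n$.
For $x=q^k$ and $y=aq^{k+l+1}$, the triple $(U,V,W)$ of Lemma~\ref{lem3} is the
triple $(U_k,V_{k+l},W_l)$ of \eqref{UVW}. Hence \eqref{exch} holds, and
Lemma~\ref{lempath} turns \eqref{three} into the recurrence \eqref{rec} for both
$F$ and $G$. Now \eqref{FTI} and \eqref{FTII} are \eqref{sol} for $f=F$ and $f=G$.
\end{proof}

Taking a product of linear factors for $P$ gives the $Q$-Dougall summation asked
for in \cite{S1}. As usual, the four parameters involving $A^{1/2}$ only
abbreviate the factor $(I-A)^{-1}(I-AQ^{2k})$, so no square root is needed.

\begin{Theorem}\label{thJ}
Let $A,B,C,D,Q$ be invertible elements of a unit ring such that each of $A$, $Q$
and $S=BCD$ commutes with all five. For type I we have
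\begin{multline}\label{JI}
{}_8\phi_7\!\tI{QA^{1/2},\,-QA^{1/2},\,B,\,C,\,D,\,A,\,A^2S^{-1}Q^{n+1},\,Q^{-n}}
{AQD^{-1},\,AQBC^{-1}B^{-1},\,AQB^{-1},\,A^{1/2},\,-A^{1/2},\,
SA^{-1}Q^{-n},\,AQ^{n+1}}{\,;Q,Q}\\
=\tI{AQ,\,Q,\,AQ(CD)^{-1},\,AQ(DB)^{-1},\,AQ(BC)^{-1}}
{AQD^{-1},\,AQBC^{-1}B^{-1},\,AQB^{-1},\,Q,\,AQS^{-1}}{\,;Q,I}_n.
\end{multline}
For type II we have
\begin{multline}\label{JII}
{}_8\phi_7\!\tII{QA^{1/2},\,-QA^{1/2},\,B,\,C,\,D,\,A,\,A^2S^{-1}Q^{n+1},\,Q^{-n}}
{AQD^{-1},\,AQBC^{-1}B^{-1},\,AQB^{-1},\,A^{1/2},\,-A^{1/2},\,
SA^{-1}Q^{-n},\,AQ^{n+1}}{\,;Q,Q}\\
=\tII{AQ,\,Q,\,AQ^2(CD)^{-1},\,AQ^2(DB)^{-1},\,AQ^2(BC)^{-1}}
{AQD^{-1},\,AQBC^{-1}B^{-1},\,AQB^{-1},\,Q,\,AQS^{-1}}{\,;Q,I}_nW_n^{-1}W_0,
\end{multline}
where $W_l=(I-AQ^{l+1}(CD)^{-1})(I-AQ^{l+1}(DB)^{-1})(I-AQ^{l+1}(BC)^{-1})$.
\end{Theorem}

\begin{proof}
We may take $a=A$, $q=Q$ and $s=S$ to be central. Then
$P(x)=(I-Bx)(I-Cx)(I-Dx)$ is a cubic \eqref{cub} of norm $s$ with $X_0=I$. Its
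dual is
\begin{align*}
P^*(y)&=s^{-1}(B-y)(C-y)(D-y)\\
&=s^{-1}(I-yB^{-1})\,B(I-yC^{-1})CD\,(I-yD^{-1})\\
&=(I-yB^{-1})(I-yBC^{-1}B^{-1})(I-yD^{-1}).
\end{align*}
Conjugating $s$ shows that $s=CDB=DBC$. Hence $s^{-1}B=(CD)^{-1}$,
$s^{-1}C=(DB)^{-1}$ and $s^{-1}D=(BC)^{-1}$, so that $W_l=P(aq^{l+1}/s)$. When the
central factors are collected, \eqref{JI} and \eqref{JII} are \eqref{FTI} and
\eqref{FTII}.
\end{proof}

\begin{Remark}
The hypotheses impose no relation between $B$ and $C$: choose $S$ central and put
$D=(BC)^{-1}S$. A central product of the three parameters, and a conjugate of one
of them, already appear in the attempt described at the end of
\cite[Sec.~6]{S1}. That attempt needed three cubic products to commute with each
other. Here \eqref{exch}, which holds automatically, takes the place of that
requirement.
\end{Remark}

\section{Nonterminating summations}\label{secnt}

In this section $R$ is a unital Banach algebra and $\theta(x)=1-x$. We use the
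standard fact that, if $\sum_j\|M_j-I\|<\infty$, the products of the $M_j$ in
either direction converge, and the limits are invertible when all $M_j$ are.

\subsection{The ${}_6\phi_5$ and ${}_6\psi_6$ summations}

Let $R$ be complex, and let $a,q,s$ be nonzero complex numbers with $|q|<1$. Let
$P$ be a cubic \eqref{cub} with $X_0=I$, for example $(I-Bx)(I-Cx)(I-Dx)$ with
$BCD=sI$. Both $P$ and $P^*$ are polynomials with constant term $I$. So in the
notation \eqref{UVW} we have the convergent products
\begin{align*}
\Gamma_{\rm I}&=\lprod_{j\ge0}V_j^{-1}W_j,&
\Pi_{\rm I}(y)&=\rprod_{j\ge0}P^*(yq^j),\\
\Gamma_{\rm II}&=\rprod_{j\ge0}V_j^{-1}W_{j+1},&
\Pi_{\rm II}(y)&=\lprod_{j\ge0}P^*(yq^j).
\end{align*}
The following result extends Rogers' ${}_6\phi_5$ summation
\cite[Appendix~(II.20)]{GR}.

\begin{Theorem}\label{th65}
Assume that $|aq/s|<1$, that $(a)_\infty\ne0$, and that $P^*(aq^j)$ is invertible
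for $j\ge1$. Then
\[
\sum_{k\ge0}\frac{1-aq^{2k}}{1-a}\,\frac{(a)_k}{(q)_k}
\Big(\frac{aq}s\Big)^k\lceil P;a\rfloor_k
=\frac{(aq)_\infty}{(aq/s)_\infty}\,\Gamma_{\rm I}.
\]
The same holds with $\lfloor P;a\rceil_k$ on the left and $\Gamma_{\rm II}W_0$ in
place of $\Gamma_{\rm I}$.
\end{Theorem}

\begin{proof}
For $0\le k\le n$ we have
\[
c_{n,k}(a,s)=\frac{1-aq^{2k}}{1-a}\,
\frac{(a,\,a^2q^{n+1}/s,\,q^{n-k+1})_k}{(q,\,aq^{n+1},\,aq^{n-k+1}/s)_k}
\Big(\frac{aq}s\Big)^k.
\]
This is $O(|aq/s|^k)$ uniformly in $n$, and $\lceil P;a\rfloor_k$ and
$\lfloor P;a\rceil_k$ are bounded for $k\ge0$. By dominated convergence we may let
$n\to\infty$ termwise in Theorem~\ref{thFT}.
\end{proof}

For a further nonzero complex number $e$ and for $k\in\mathbb Z$, put
\[
b_k=\frac{1-aq^{2k}}{1-a}\,\frac{(e)_k}{(aq/e)_k}\Big(\frac{a^2q}{se}\Big)^k,
\qquad
\kappa=\frac{(q,\,aq,\,q/a)_\infty}{(aq/e,\,q/e,\,a^2q/se)_\infty},
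\]
where, as usual, $(e)_{-m}/(aq/e)_{-m}=(aq/e^2)^m(e/a)_m/(q/e)_m$. Bailey's
${}_6\psi_6$ summation \cite[Appendix~(II.33)]{GR} is the case $R=\mathbb C$ of
the next theorem.

\begin{Theorem}\label{th66}
Assume that $|a^2q/se|<1$, $a\notin q^{\mathbb Z}$ and $(aq/e,q/e)_\infty\ne0$.
Assume also that $P^*(q^j)$ for $j\ge1$ and $P^*(aq^j)$ for $j\in\mathbb Z$ are
invertible. Then
\begin{align}
\sum_{k\in\mathbb Z}b_k\,\lceil P;a\rfloor_k
&=\kappa\;\Pi_{\rm I}(aq/e)\,\Pi_{\rm I}(q)^{-1}\,\Gamma_{\rm I},\label{66I}\\
\sum_{k\in\mathbb Z}b_k\,\lfloor P;a\rceil_k
&=\kappa\;\Gamma_{\rm II}\,\Pi_{\rm II}(q)^{-1}\,\Pi_{\rm II}(aq/e)\,W_0.
\label{66II}
\end{align}
\end{Theorem}

\begin{proof}
We first show that both sides are holomorphic in $z=1/e$ on the disc
$|a^2qz/s|<1$ with the finitely many zeros of $(aqz,qz)_\infty$ removed. This
domain is connected and contains $0$. The claim is clear for the right-hand
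sides. For $j\ge1$,
\begin{equation}\label{neg}
U_{-j}=-sq^{-3j}P^*(q^j),\qquad
U_{-j}^{-1}V_{-j}=\frac{a^3q^3}{s^2}\,P^*(q^j)^{-1}P(q^{j-1}/a).
\end{equation}
So for $m\ge0$ the products $\lceil P;a\rfloor_{-m}$ and
$\lfloor P;a\rceil_{-m}$ are $O(|a^3q^3/s^2|^m)$, while those with index $m$ are
bounded. They do not depend on $z$. Furthermore,
\begin{align*}
b_m&=\frac{1-aq^{2m}}{1-a}\Big(\frac{a^2q}s\Big)^m
\prod_{j=0}^{m-1}\frac{z-q^j}{1-azq^{j+1}},\\
\Big(\frac{a^3q^3}{s^2}\Big)^mb_{-m}&=\frac{q^{2m}-a}{1-a}
\Big(\frac{a^2q}s\Big)^m\prod_{j=0}^{m-1}\frac{z-q^j/a}{1-zq^{j+1}}.
\end{align*}
Hence the series converge locally uniformly on the domain, which proves the
claim. By the identity theorem it suffices to treat $e=aq^{-m}$ for all large
integers $m$.

For such $e$ we have $b_k=0$ when $k<-m$. Put $a'=aq^{-2m}$, $s'=sq^{-3m}$ and
$P'(x)=P(q^{-m}x)$, and mark all objects attached to $(P',a')$ by a prime. By
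\eqref{scale}, $U'_j=U_{j-m}$, $V'_j=V_{j-m}$ and $W'_j=W_j$. Also
$a'q/s'=a^2q/se$, and
\[
b_{j-m}=b_{-m}\,\frac{1-a'q^{2j}}{1-a'}\,\frac{(a')_j}{(q)_j}
\Big(\frac{a'q}{s'}\Big)^j,\qquad
b_{-m}=\frac{1-a'}{1-a}\,\frac{(q)_m}{(a')_m}\Big(\frac s{aq^{m+1}}\Big)^m.
\]
By Theorem~\ref{th65}, the left-hand sides of \eqref{66I} and \eqref{66II} equal
\begin{equation}\label{shifted}
\mu\,\Gamma'_{\rm I}\,\lceil P;a\rfloor_{-m}\qquad\text{and}\qquad
\mu\,\lfloor P;a\rceil_{-m}\,\Gamma'_{\rm II}\,W_0,
\end{equation}
where
\[
\mu=b_{-m}\frac{(a'q)_\infty}{(a^2q/se)_\infty}
=\frac{(q,q/a)_m\,(aq)_\infty}{(a^2q/se)_\infty}\prod_{j=1}^m(-sq^{-m-1-j})
=\kappa\prod_{j=1}^m(-sq^{-3j}).
\]
Now compute $F'(m,l)$ and $H'(m,l)$ in two ways, from the definition and by $m$
applications of the left equations in \eqref{Fstep} and \eqref{Hstep}. This gives
\begin{align*}
F(0,l)\,\lceil P;a\rfloor_{-m}^{-1}
&=(V_{l-1}^{-1}U_{-1})\cdots(V_{l-m}^{-1}U_{-m})\,F'(0,l),\\
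\lfloor P;a\rceil_{-m}^{-1}\,H(0,l)
&=H'(0,l)\,(V_{l-m}^{-1}U_{-m})\cdots(V_{l-1}^{-1}U_{-1}).
\end{align*}
Let $l\to\infty$. Since $V_l\to I$, the expressions \eqref{shifted} become
\[
\mu\,(U_{-1}\cdots U_{-m})^{-1}\Gamma_{\rm I}\qquad\text{and}\qquad
\mu\,\Gamma_{\rm II}(U_{-m}\cdots U_{-1})^{-1}W_0.
\]
These are the right-hand sides of \eqref{66I} and \eqref{66II}, by \eqref{neg},
by $aq/e=q^{m+1}$, and by
\[
\Pi_{\rm I}(q)=P^*(q)\cdots P^*(q^m)\,\Pi_{\rm I}(q^{m+1}),\qquad
\Pi_{\rm II}(q)=\Pi_{\rm II}(q^{m+1})\,P^*(q^m)\cdots P^*(q).\qedhere
\]
\end{proof}

\subsection{The $Q$-Gau{\ss} summations}

The next theorem is \cite[Conj.~7.1]{S1}, with the condition $\|Q\|<1$ which is a
standing assumption there. For commuting parameters it is
\cite[Appendix~(II.8)]{GR}.

\begin{Theorem}\label{thG}
Let $A,B,C$ be invertible elements of a unital Banach algebra, and suppose that
$Q$ and $Z=A^{-1}CB^{-1}$ commute with each of them. Assume that $\|Q\|<1$,
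$\|Z\|<1$, and that $I-CQ^j$ is invertible for $j\ge0$. Then
\begin{align*}
{}_2\phi_1\!\tI{A,B}{C}{\,;Q,Z}&=\tI{CB^{-1},\,A^{-1}C}{C,\,Z}{\,;Q,I}_\infty,\\
{}_2\phi_1\!\tII{A,B}{C}{\,;Q,Z}
&=\tII{CB^{-1}Q,\,A^{-1}CQ}{C,\,Z}{\,;Q,I}_\infty(I-CB^{-1})(I-A^{-1}C).
\end{align*}
\end{Theorem}

\begin{proof}
We may take $q=Q$ and $z=Z$ to be central; $q$ need not be invertible. Then
$C=zAB$, $CB^{-1}=zA$ and $A^{-1}C=zB$. With $N(x)=(I-Ax)(I-Bx)$, put
\[
U_k=N(q^k),\qquad V_k=I-Cq^k,\qquad W_k=N(zq^k).
\]
For $x=q^k$, $y=zq^l$ and $L=(x+y)AB-A-B$ we have $U_k=V_{k+l}+xL$ and
$W_l=V_{k+l}+yL$. Thus \eqref{exch} holds by \eqref{span}, and
$xW_l=(x-y)V_{k+l}+yU_k$. By Lemma~\ref{lempath}, both $f=F$ and $f=G$ satisfy
\[
q^kf(k,l+1)=(q^k-zq^l)f(k,l)+zq^lf(k+1,l).
\]
Each of $U_j$, $V_j^{-1}$, $W_j$ is $I+O(\|q\|^j)$ and occurs at most once in
$f(k,l)$, so $f$ is bounded. Hence $\sigma_l=\sum_{k\ge0}(zq^l)^kf(k,l)/(q)_k$
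converges absolutely, and $\sigma_l-f(0,l)\to0$ as $l\to\infty$. The recurrence and
a shift of the index give
\[
\sigma_{l+1}=\sum_{k\ge0}\frac{(zq^l)^k}{(q)_k}
\big[(q^k-zq^l)+(1-q^k)\big]f(k,l)=(1-zq^l)\,\sigma_l.
\]
Therefore $\sigma_0=(z)_\infty^{-1}\lim_{l\to\infty}f(0,l)$. For $f=F$ this is the
first assertion, and for $f=G$ it is the second.
\end{proof}

\section{A Bailey transformation}\label{secB}

We return to the two settings of Section~\ref{secprel}. Bailey's
${}_{10}\phi_9$ transformation \cite[Appendix~(III.28)]{GR} and its elliptic
extension \cite{FT} involve two triples $b,c,d$ and $e,f,g$ with
$bcdefg=a^3q^{n+2}$. They are the case $P(x)=\theta(bx,cx,dx)$,
$T(x)=\theta(ex,fx,gx)$ of the following theorem, in which no relation is assumed
among $Z$ and the six coefficients of $P$ and $T$. Put
\[
w_k(a)=\frac{\theta(aq^{2k})}{\theta(a)}\,\frac{(a,q^{-n})_k}{(q,aq^{n+1})_k}\,q^k.
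\]

\begin{Theorem}\label{thB}
Let $P$ and $T$ be cubics of norms $s$ and $t$ with $st=a^3q^{n+2}$, and let
$Z\in R$. Put $\lambda=a^2q/s$ and $\widehat P(x)=P(\lambda x/a)$. Assume that
$(q,\lambda/a)_n$ and $(a,\lambda)_{2n+1}$ are invertible, and that $P^*(aq^j)$,
$T^*(aq^j)$ and $T^*(\lambda q^j)$ are invertible for $1\le j\le n$. Then
\begin{equation}\label{Bailey}
\sum_{m=0}^nw_m(\lambda)\,\lceil\widehat P;\lambda\rfloor_m\,Z\,
\lceil T;\lambda\rfloor_m
=\Big(\frac\lambda a\Big)^n\frac{(\lambda q)_n}{(aq)_n}
\sum_{k=0}^nw_k(a)\,\lceil P;a\rfloor_k\,Z\,\lceil T;a\rfloor_k\,M,
\end{equation}
where
\[
M=\lprod_{0\le j<n}T^*(\lambda q^{j+1})^{-1}\,T^*(aq^{n-j}).
\]
\end{Theorem}

\begin{proof}
Note that $\lambda/a=aq/s$ and $t=\lambda aq^{n+1}$. By \eqref{scale} and
\eqref{FTI},
\[
\lceil\widehat P;\lambda\rfloor_m
=\lprod_{0\le j<m}P^*(aq^{j+1})^{-1}P(aq^{j+1}/s)
=\frac{(\lambda/a)_m}{(aq)_m}\sum_{k=0}^mc_{m,k}(a,s)\lceil P;a\rfloor_k.
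\]
Insert this on the left of \eqref{Bailey} and write $m=k+j$. The central
coefficients satisfy
\[
w_m(\lambda)\frac{(\lambda/a)_m}{(aq)_m}\,c_{m,k}(a,s)
=w_k(a)\Big(\frac\lambda a\Big)^k
\frac{(aq^{n+1})_k\,(\lambda q)_{2k}}{(\lambda q^{n+1})_k\,(aq)_{2k}}\,
c_{n-k,j}(\lambda q^{2k},tq^{3k}),
\]
as both sides equal
\[
\frac{\theta(aq^{2k},\lambda q^{2m})}{\theta(a,\lambda)}\,
\frac{(a)_k\,(\lambda)_{m+k}\,(q^{-n})_m\,(\lambda/a)_j}
{(q)_k\,(aq)_{m+k}\,(\lambda q^{n+1})_m\,(q)_j}\Big(\frac\lambda a\Big)^kq^m.
\]
From now on let $U,V,W$ and $F$ be attached to $(T,\lambda)$. The cubic
$T_k(x)=T(q^kx)$ has norm $tq^{3k}$, and
$\lceil T;\lambda\rfloor_{k+j}=\lceil T_k;\lambda q^{2k}\rfloor_j
\lceil T;\lambda\rfloor_k$. So a second application of \eqref{FTI} gives
\begin{align*}
\sum_{j=0}^{n-k}c_{n-k,j}(\lambda q^{2k},tq^{3k})\lceil T;\lambda\rfloor_{k+j}
&=\frac{(\lambda q^{2k+1})_{n-k}}{(q^{-n-k}/a)_{n-k}}\,F(k,n-k)\\
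&=\frac{(\lambda q^{2k+1})_{n-k}}{(aq^{2k+1})_{n-k}}\,F(k,n-k)
\prod_{i=k+1}^n(-aq^{k+i}).
\end{align*}
The left-hand side of \eqref{Bailey} is therefore
\begin{equation}\label{mid}
\frac{(\lambda q)_n}{(aq)_n}\sum_{k=0}^nw_k(a)\Big(\frac\lambda a\Big)^k
\lceil P;a\rfloor_k\,Z\,F(k,n-k)\prod_{i=k+1}^n(-aq^{k+i}).
\end{equation}

It remains to reorder $F(k,n-k)$. For $1\le k\le n$, equations \eqref{Fstep} and
\eqref{exch} give
\[
W_{n-k}F(k,n-k)=W_{n-k}V_{n-1}^{-1}U_{k-1}F(k-1,n-k)=U_{k-1}F(k-1,n-k+1).
\]
Here $U_{k-1}=T(q^{k-1})$ and $W_{n-k}=T(1/aq^k)=\varepsilon_kT^*(aq^k)$, with
$\varepsilon_k=-\lambda q^{n+1-3k}/a^2$. In particular
$F(0,n)=\varepsilon_1\cdots\varepsilon_nM$, and by induction on $k$,
\[
F(k,n-k)=\varepsilon_{k+1}\cdots\varepsilon_n\,\lceil T;a\rfloor_k\,M.
\]
Finally,
\[
\prod_{i=k+1}^n(-aq^{k+i}\varepsilon_i)
=\prod_{i=k+1}^n\frac\lambda a\,q^{n+k+1-2i}=\Big(\frac\lambda a\Big)^{n-k},
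\]
so \eqref{mid} is the right-hand side of \eqref{Bailey}.
\end{proof}

\end{document}
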